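# Colored $\mathfrak{sl}_n$ foam homology without categorified quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Queffelec and Rose defined a 2-category of $\mathfrak{sl}_n$ foams by local relations. They proved that these relations evaluate closed foams and yield a colored tangle invariant which recovers Khovanov–Rozansky homology. We give a short direct proof. Closed foams are evaluated by deleting circles from a planar projection, and the Reidemeister moves are reduced to one computation with monic polynomials.

## 1. Introduction

Let $\mathcal F$ be the 2-category of directed webs and foams of [QR, Definition 3.1], over $\mathbb Z$ and with no bound on labels. Then $n\mathbf{Foam}$ is the quotient of $\mathcal F$ by labels greater than $n$. In $n\mathbf{Foam}^\bullet$, a 1-labeled facet with $n$ dots is also zero. Hom always includes maps of all degrees.

**Theorem** (Queffelec–Rose).

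**(A)** In $n\mathbf{Foam}^\bullet$, the local relations reduce each endomorphism of the identity web $1_{(n,\dots,n)}$ to a unique integer multiple of the identity.

**(B)** Let $\tau$ be a framed oriented tangle with colors in $\{1,\dots,n-1\}$. After adding sufficiently many $n$-labeled strands, the homotopy type of the complex $[\![\tau]\!]$ over $n\mathbf{Foam}$ is an invariant of $\tau$.

**(C)** For a colored link $L$, the homology of $\mathrm{Hom}(1_{(n,\dots,n)},[\![L]\!]^\vee)$, computed in $n\mathbf{Foam}^\bullet\otimes\mathbb Q$, is colored Khovanov–Rozansky homology up to shifts.

We recall $[\![\tau]\!]$ in §§4–5. The operation $\vee$ reverses gradings and arrows. We prove (A) and (B) over $\mathbb Z$, so they hold over every field.

**Previous proofs.** The proof in [QR] constructs 2-functors from categorified quantum $\mathfrak{sl}_m$ to foams, and analyzes foam isotopies to prove fullness and faithfulness as $m\to\infty$. It then imports a spanning theorem [KL], braiding theorems [CK, Ca] and a 2-representation on matrix factorizations [MY]. The integral form of (B) is sketched there.

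The simplest later construction uses the Robert–Wagner evaluation formula [RW, ETW]. It divides by the kernel of the evaluation, so it does not by itself show that the local relations suffice. The same applies to the recent comparison with Soergel bimodules in [KRW]. For the presented category, that comparison is deduced from [QR] and work of Webster; see [HRW, Appendix A]. Direct proofs of invariance establish fork slides through explicit decompositions of thick webs [Wu, §13], [QRSW, §5].

**What is new.** Two arguments replace this machinery.

1. Four elementary moves simplify every annular web, and they can be performed along a curve in the projection of a foam. This evaluates closed foams and gives a criterion for full faithfulness (§3).
2. One split square of rings proves both the fork slide and the contractibility statement it requires (§4).

We use no lemma of [QR], no categorified quantum group and no thick square-switch formula. For (B), the outside inputs are standard facts about Frobenius extensions of symmetric polynomials and the list of tangle moves. For (C) and the uniqueness in (A), we also use the basic facts about matrix factorizations stated in §6.

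Several ideas are borrowed. The planar calculus and localization are those of [ESW], and the functor to bimodules appears in [We]. The ordering argument in Lemma 2 is adapted from [QR2], and is also used in [KRW]. Shifted Rickard complexes appear in [CK, HRW]. Reduction to 1-labeled strands follows [Wu], and the passage from bimodules to factorizations follows [Be].

## 2. Foams as planar diagrams

### Webs

Record a sequence of labels with sum $N$ by its set $I\subset\{1,\dots,N-1\}$ of partial sums. We call these the *levels present*. Levels $0$ and $N$ always count as present. The levels divide $x_1,\dots,x_N$ into *blocks*, and $R_I$ denotes the ring of integral polynomials symmetric in each block.

A web is a word, read from left to right, in letters $+j$ (a split creating level $j$) and $-j$ (a merge deleting it). A *rung* is a web
$$[u\to v]=(+v,-u).$$
Edges labeled $0$ are erased. Thus we omit $+v$ if $v$ is already present, and omit $-u$ if $u$ remains present.

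We write $S_{a,b}$ for the split $(a+b)\to(a,b)$ and $\boxtimes$ for disjoint union. Products of 1-morphisms are read from right to left.

### Foams

Project a foam to the square parallel to its sheets, which we number from front to back. Let $U_j$ be the set over which level $j$ is present. Its boundary consists of disjoint *$j$-curves*. The sets $U_j$ determine the undecorated foam: take $N$ parallel sheets, and glue sheets $j$ and $j+1$ outside $U_j$.

Two levels are *separated* where some level strictly between them is present. Crossings of unseparated curves are the singular vertices. Foam isotopy is generated by planar isotopy and the following rule: inside $U_l$, the curves of levels below $l$ move independently of those above $l$.

Put $\mathrm{Res}(A,B)=\prod_{x\in A,\,x'\in B}(x-x')$. If a level $j\notin I$ divides a block into $A,B$, put
$$\partial f=\sum f(A',B')/\mathrm{Res}(A',B'),$$
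summing over all divisions of the block with $|A'|=|A|$. This trace makes $R_I\subset R_{I\cup j}$ a Frobenius extension, with signed Schur polynomials as dual bases.

In projection, the defining relations of $\mathcal F$ read as follows.

- **(F1)** A region with levels $I$ carries decorations from $R_I$, which multiply. A decoration may cross a $j$-curve into $U_j$.
- **(F2)** A disc component of $U_j$ containing only a decoration $f$ equals $\partial f$. An empty hole in $U_j$ equals $\mathrm{Res}(A,B)$.
- **(F3)** A strip of $U_j$ may be severed, summing over dual bases placed on its two ends.
- **(F4)** Consider an empty bigon between a $j$-curve and a $k$-curve. If it is *mixed*, meaning that it lies in exactly one of $U_j,U_k$, it may be removed or created. Otherwise, if $j,k$ divide a block into $A,B,C$, it may be removed at the cost of $\mathrm{Res}(A,C)$.
- **(F5)** An empty triangle with sides of levels $j,k,l$ may be flipped if it lies in exactly one or two of $U_j,U_k,U_l$.
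- **(F6)** In a block running from $0$ to $M\ge3$, the web $(+(M-1),-(M-2),+1,-(M-1))$ satisfies
$$\mathrm{id}=\Delta_0-\Delta_1 .$$
To obtain $\Delta_0$ from the identity, erase $U_{M-1}$ in a horizontal band. To obtain $\Delta_1$, first make $U_{M-2}$ and $U_1$ overlap in a tall bigon, then erase $U_{M-1}$ in a band through the middle of that bigon. For $M=3$, a bridge joining the two parts of $U_1$ replaces the bigon. The mirror relation also holds.

Here *mirror* means $j\mapsto N-j$ and $x_k\mapsto-x_{N+1-k}$. In the terminology of [QR], (F1)–(F5) comprise the dot migration, blister, Matveev–Piergalini, nilHecke, quadratic KLR and pitchfork relations. The two cubic KLR relations are (F6). The list is invariant under mirroring and planar reflections. We denote rotation by $\pi$ by $*$; it takes a web to its adjoint.

Decorations never obstruct (F4) or (F5). Indeed, $R_I$ is generated by symmetric polynomials in $x_1,\dots,x_j$ for $j\in I\cup\{N\}$, and such a polynomial moves freely within $U_j$.

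### Bimodules

Send splits to induction and merges to restriction between the rings $R_I$. This assigns a bimodule $\mathfrak B(W)$ to each web. We grade it by $\deg x_k=2$ and $\deg 1=-\sum ab$, summing over the merges $(a,b)\to(a+b)$.

Concretely, $\mathfrak B(W)$ is a commutative ring. It is the universal ring with a monic polynomial of degree $j$ for each maximal interval on which level $j$ is present, subject to divisibility between simultaneously present levels.

This ring is free over $R_\varnothing$. After extending scalars to $\mathbb Q(x_1,\dots,x_N)$, it becomes the ring of functions on *states*. A state chooses for each such interval a $j$-element subset of the variables, with simultaneously present subsets nested.

The traces commute in squares, so isotopy classes of diagrams define bimodule maps [ESW, §1]. On states these maps are as follows.

- Associators, digon creation $\varnothing\to(+j,-j)$, unzipping $(-j,+j)\to\varnothing$, and the crossing $(-j,+k)\to(+k,-j)$ act by pullback.
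- Digon removal acts by $\partial$.
- The reverse crossing multiplies by $\mathrm{Res}(A,C)$, with notation as in (F4), and extends by zero. Zipping is the case $B=\varnothing$.

Relations (F1)–(F3) are the Frobenius identities. The mixed bigon relation and (F5) are rotations of equalities between composites of associators, which act trivially on states. The other bigon relations hold because $\mathrm{Res}(A,C)$ vanishes on non-nested states.

For (F6), let $\ell$ be the variable at level $1$. Let $u,v$ be the variables outside the subset at level $M-2$, with $u$ in the subset at level $M-1$. Then
$$\Delta_0\varphi=\frac{(\ell-v)\varphi(u,v)-(\ell-u)\varphi(v,u)}{u-v},\qquad
\Delta_1\varphi=(\ell-u)\frac{\varphi(u,v)-\varphi(v,u)}{u-v},$$
where terms with the factor $\ell-u$ are omitted if $\ell=u$. The difference is $\varphi$. Hence $\mathfrak B$ is a 2-functor on $\mathcal F$.

## 3. Evaluating closed foams

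Suppose that level $h+1$ is present, and consider the web
$$X=(+(h-1),-h,+h,-(h-1)).$$
In coordinates $(\xi,\eta)$, its identity has $U_{h-1}=\{|\xi|<2\}$ and $U_h=\{|\xi|>1\}$. Obtain $D_0$ by deleting the band $|\eta|\le1$ from $U_{h-1}$. Obtain $D_1$ from $D_0$ by adding the band $|\eta|<2$ to $U_h$. These diagrams factor through $(-h,+h)$ and the empty word, respectively.

**Lemma 1.** *The identity of $X$ is a linear combination of decorated copies of $D_0$ and $D_1$.*

*Proof.* Renumber the block to run from $0$ to $M=h+1$. For $M=3$ this is the mirror of (F6).

For $M>3$, create a small disc $U_1$ at the origin, with a decoration of trace $1$. Enlarge it to $(-3,3)^2$. It crosses the $h$-curves by isotopy, and the $(h-1)$-curves by mixed bigons. Inside it, apply the inductive hypothesis to the block from $1$ to $M$. It remains to remove $U_1$ from the resulting terms.

In a $D_1$ term, sever $U_1$ along $\eta=0$. Each half protrudes from $U_{h-1}$ in a mixed bigon. Retract it into $U_{h-1}$, isotope it off the $h$-curves, and apply (F2).

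In a $D_0$ term, $U_1\cap U_{h-1}$ consists of two bigons. Each has a neighborhood of the form $\Delta_1$, which we replace by $\Delta_0-\mathrm{id}$. Now $U_1$ is a disc disjoint from $U_{h-1}$, so it contains only $h$-curves. Remove it by (F2) and (F4).

Only two levels remain, so we can remove all circles and bigons, innermost first. The ends of the $(h-1)$-curves are still paired as in $D_0$. The result is therefore a decorated $D_0$ or $D_1$, according to the pairing of the four ends of the $h$-curves. ∎

We use four *moves* on words.

- **(a)** Exchange adjacent letters that have the same sign or are separated.
- **(b)** Insert or delete a digon $(+j,-j)$.
- **(c)** If $h-1$ is present and $h+1$ is not, replace $(-h,+h)$ by $(+(h+1),-h,+h,-(h+1))$.
- **(d)** If $h+1$ is present, replace $X$ by two outputs: $(-h,+h)$ and the empty word.

A move is *above $i$* if all levels named in it, including $h-1$ in (c), exceed $i$.

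**Lemma 2.** *Every cyclic word whose letters have levels above $i$ reduces to empty words by finitely many moves above $i$.*

*Proof.* Represent the levels above $i$, with repetitions, by a tuple $i<c_1\le\dots\le c_N\le N$. Changing one entry gives a rung. Tuples representing the same levels are connected by rungs with empty word, and every single letter is a rung. So our cyclic word comes from a closed path of tuples.

By (a) and (b), we may replace a rung $[u\to v]$ by $[u\to w][w\to v]$ for $w$ between $u$ and $v$. Thus we may assume that each step raises or lowers one entry by $1$.

A nonempty closed path has a lowering step immediately followed by a raising step. If they affect different entries, they commute by (a).

Otherwise they form $[h\to h-1][h-1\to h]$. If level $h$ stays present throughout, this is a digon or is empty, and we delete it. If not, insert the letters $\pm(h+1)$ by (c), move them outside the letters $\pm(h-1)$ by (a), and apply (d). We skip (c) if $h+1$ was already present, and skip (d) if $h-1$ was. The outputs are $[h\to h+1][h+1\to h]$ and possibly a digon or empty word, which we delete.

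Each output path is either shorter, or has the same length and a larger sum of all entries of all its tuples. That sum is bounded for each length, so the process ends. ∎

**Lemma 3.**

1. *The input of a move is a retract of a sum of shifts of its outputs.*
2. *Suppose that the curves crossing a segment of an $i$-curve spell the input of a move above $i$. Then the diagram is a linear combination of diagrams in which they spell outputs. Only decorations and curves of levels above $i$ change, and only near the segment.*

*Proof.* (1) For (a), use (F4) or isotopy. For (b), use (F2) or (F3). For (d), use Lemma 1.

For (c), add to the identity of $(-h,+h)$ a disc $U_{h+1}$ overlapping both parts of $U_h$. Removing the two bigons produces $\mathrm{Res}(y,C)\,\mathrm{Res}(y',C)$. Here $y,y'$ are the variables on the two 1-labeled facets, and $C$ is the block after level $h+1$. The trace for this disc lowers polynomial degree by $2|C|$. So only the leading term $\prod_{x\in C}x^2$ contributes, and its trace is $1$. Adding the disc therefore does not change the foam.

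(2) Call the $i$-curve the *wall*.

For (a), separated letters are exchanged by isotopy. For letters of the same sign, create a mixed bigon beside the wall. One of its crossings forms a triangle with the wall, to which (F5) applies.

To insert a digon, create a disc $U_j$ of trace $1$ on the side *inside* $U_i$, and push it across the wall through a mixed bigon. To delete a digon, sever its strip beside the wall and remove the resulting bigon.

For (c), add the disc from (1) beside the wall and slide it onto the wall. This is an isotopy, because level $h-1$ separates the disc from the wall.

For (d), apply Lemma 1 on the side *outside* $U_i$. A tip of $U_{h-1}$ now protrudes through the wall. In a $D_1$ term, retract it by removing two nested bigons. In a $D_0$ term, the $h$-curves cut a triangle from each corner of the tip. These triangles lie in $U_{h-1}\cap U_h$ but not in $U_i$. Flip both by (F5), and remove the remaining bigon. ∎

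**Theorem 4.**

1. *In $\mathcal F$ we have $\mathrm{End}(1_I)=R_I$.*
2. *Let $\Psi$ be a graded linear 2-functor defined on a quotient of $\mathcal F$ or of $\mathcal F\otimes\mathbb Q$. If $\Psi$ is bijective on every $\mathrm{End}(1_I)$, then it is bijective on all spaces of 2-morphisms.*

*In particular, $\mathfrak B$ is fully faithful on 2-morphisms.*

*Proof.* (1) We show by descending induction on $i$ that a closed diagram whose curves have levels at least $i$ reduces to a decoration. For $i=N$ there are no curves.

Choose an $i$-circle enclosing no other $i$-circle. The curves crossing it spell a cyclic word in levels above $i$. By Lemmas 2 and 3(2), we may assume that nothing crosses it. Its interior then reduces to a decoration by induction, and (F2) removes the circle. No new $i$-circles were created, so we can remove them all and apply induction again.

Thus $R_I\to\mathrm{End}(1_I)$ is onto. Applying $\mathfrak B$ shows that it is injective.

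(2) Call a web $W:I\to I$ *good* if $\Psi$ is bijective on $\mathrm{Hom}(1_I,W)$. Goodness passes to sums, shifts and retracts. By biadjunction, it depends only on the cyclic word. Empty words are good, so Lemmas 2 and 3(1), with $i=0$, show that every $W$ is good. By adjunction again, every space of 2-morphisms has this form. ∎

We may now compute in $\mathcal F$ using bimodules.

## 4. Crossings

For $0\le a,b\le M$, let $C^M(a,b)$ be the complex of webs of total label $M$ with terms
$$W_j=[a\to j][j\to b],\qquad 0\le j\le\min(a,b).$$
Its differential creates level $j+1$ in both rungs, joins the two new pieces, and caps off level $j$. States of $W_j$ are triples $A\supset J\subset B$ of sizes $a,j,b$, and
$$(d\varphi)(A,J,B)=\sum_{x\in J}\frac{\varphi(A,J\setminus x,B)}{\mathrm{Res}(J\setminus x,x)}.\tag{1}$$

As in [QR], a map of degree $k$ is a degree-zero map $W\to q^kW'$. Let $t$ be the shift $q$ combined with raising homological degree by one. Put
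$$T_{a,b}=C^{a+b}(a,b):(a,b)\to(b,a),$$
with $W_j$ shifted by $t^j$. The negative and positive crossing complexes of [QR] are $T_{a,b}$ and $T_{b,a}^*$. For some labels [QR] uses their mirror forms, which Proposition 7 shows to be equivalent.

**Lemma 5.**

1. *If $a+b>M$, then $C^M(a,b)$ is contractible.*
2. $(1_b\boxtimes S_{a-1,1})\,T_{a,b}\simeq(T_{a-1,b}\boxtimes1_1)(1_{a-1}\boxtimes T_{1,b})(S_{a-1,1}\boxtimes1_b)$.

*Proof.* Suppose first that $a\ge1$ and $b<M$, and put $p=M-1$. Consider four complexes:

- $P$ is $C^M(a,b)$ followed by $+p$;
- $Z$ is $+p$ followed by $C^p(a,b)\boxtimes 1_1$;
- $Y$ is $(+(a-1),-a,+p)$ followed by $C^p(a-1,b)\boxtimes1_1$;
- $Q$ is $(+(a-1),+p,-a)$ followed by $C^p(a-1,b)\boxtimes1_1$.

If $a=M$, set $Z=Q=0$.

In the ring $P_j$, let $F_k(\lambda)$ be the monic polynomial at level $k$, where $F_a$ belongs to the source and $F_p$ to the target. Write
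$$F_a=F_jf,\qquad F_M=F_ag=(\lambda-y)F_p .$$
Since $F_j$ divides $F_p$, we have $f(y)g(y)=0$. Write also $F_a=(\lambda-z)F_{a-1}$ in $Y_j$ and $Q_j$. The divisibility conditions defining the other three rings say exactly that
$$Z_j=P_j/(g(y)),\qquad Y_j=P_j[z]/\big(f(z),\,(z-y)g(y)\big),\qquad Q_j=Y_j/(g(y)).$$
The evident ring maps are pullbacks of states, so they commute with (1). They give a map of double complexes
$$(P\to Z)\longrightarrow(Y\to Q).\tag{2}$$

Let $k=a-j=\deg f$, and suppose $k\ge1$. The powers $(z-y)^r$ with $0\le r<k$ form a basis of $P_j[z]/(f(z))$ over $P_j$. Since $f(y)g(y)=0$, the ideal generated by $(z-y)g(y)$ is spanned by the elements $g(y)(z-y)^r$ with $1\le r<k$. Hence
$$Y_j=P_j\oplus Z_j^{\,k-1},\qquad Q_j=Z_j\oplus Z_j^{\,k-1},$$
and $Y_j\to Q_j$ is the sum of $P_j\to Z_j$ and an identity map. These are bimodule decompositions, because both actions factor through $P_j$. If $k=0$, then $P_j=Z_j$ and $Y_j=Q_j=0$.

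So (2) is a homotopy equivalence for each $j$. The complexes are bounded, and therefore
$$\mathrm{Tot}(P\to Z)\simeq\mathrm{Tot}(Y\to Q).\tag{3}$$

We prove part 1 by induction on $M$. If $b<M$, then $Z,Y,Q$ are contractible by induction, and so is $P$ by (3). Merging level $p$ again, if it was added, turns $P$ into a sum of copies of $C^M(a,b)$.

If $b=M$, both actions factor through $R=R_{\{a\}}$. The term $W_j$ is free over $R$ on the Schur polynomials in $J$ whose partitions fit in a $j\times(a-j)$ box. Multiplication by the Vandermonde determinant of $J$ identifies it with $\bigwedge^j_R\langle1,\lambda,\dots,\lambda^{a-1}\rangle$. Formula (1) becomes, up to sign, exterior multiplication by the basis vector $1$. This complex is contractible.

For part 2, take $M=a+b$. By part 1, $Z$ is contractible, so (3) is the desired equivalence. No shift occurs, since $1$ has degree $j^2-ab$ in both $P_j$ and $Y_j$. ∎

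Let $S$ denote the web that splits every strand of an object into 1-labeled strands. By (F2) and (F3), $S^*S$ is a nonempty sum of shifts of the identity.

**Lemma 6.** *Let $W$ be a web consisting only of splits, possibly none, and let $C$ be a bounded complex. If $\bigoplus_rq^{k_r}C\simeq\bigoplus_rq^{k_r}W$ for a nonempty finite family $(k_r)$, then $C\simeq W$. In particular, $SC\simeq SW$ implies $C\simeq W$.*

*Proof.* We have $\mathrm{End}(W)=R_I$, where $I$ is the target of $W$. In the homotopy category, $\mathrm{Hom}(W,-)$ embeds retracts of sums of shifts of $W$ fully faithfully into finitely generated graded projective $R_I$-modules. These modules are free by graded Nakayama. The hypothesis makes $C$ such a retract, of graded rank $1$. ∎

**Proposition 7.** *Up to homotopy:*

1. *$T_{a,b}^*$ is inverse to $T_{a,b}$, and the mirror of $T_{b,a}$ is $T_{a,b}$;*
2. *the braid relations hold;*
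3. *strands slide over and under all vertices;*
4. $T_{a,b}S_{a,b}\simeq q^{-ab}S_{b,a}$.

*Proof.* Start with Rouquier's complex $T=T_{1,1}=(H\to q1)$, where $H=S_{1,1}S_{1,1}^*$ [Ro]. The product $T^*T$ has the form
$$q^{-1}H\to HH\oplus1\to qH.$$
The ring $HH$ is obtained from $H$ by adjoining a root $x'$ of a monic quadratic. The first map sends $1$ to $\zeta=x'-x_2$ in $HH$, and the second sends $1\in HH$ to $1$. Since $HH=H\zeta\oplus H$, cancellation gives $T^*T\simeq1$. Likewise $HS_{1,1}\to qS_{1,1}$ is split surjective, with kernel $q^{-1}S_{1,1}$. This proves part 4 for $a=b=1$.

The mirror of $T_{b,1}$ is $T_{1,b}$, since both are the restriction map from a merge followed by a split to a single rung. Iterating Lemma 5(2), and then its mirror for $T_{1,b}$, gives
$$S\,T_{a,b}\simeq V S,\tag{4}$$
where $V$ is the cabled crossing, a product of $ab$ copies of $T$. Consequently
$$T_{a,b}^*\,S^*S\,T_{a,b}\simeq S^*V^*VS\simeq S^*S.$$
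Lemma 6 gives $T_{a,b}^*T_{a,b}\simeq1$. Reversing words exchanges $T_{a,b}$ with $T_{b,a}$ and gives the other composite.

On three 1-labeled strands, let $T_1,T_2$ be the crossings, $H_1,H_2$ their first terms, and $V=T_1T_2$. Equation (4) for $T_{2,1}$ and invertibility give $VH_1V^*\simeq H_2$. Conjugation by $V$ is an exact equivalence of the homotopy category. It therefore takes the unzip $H_1\to q1$, which generates its degree-zero Hom group $\mathbb Z$, to $\pm$ the unzip $H_2\to q1$. Taking cones gives $VT_1V^*\simeq T_2$, which is the braid relation.

Now consider any remaining assertion involving only crossings and splits. Compose both sides with $S$ and apply (4). The results agree, by associativity and the 1-labeled cases just proved. After moving the invertible crossings to one side, Lemma 6 removes $S$. Slides past merges follow by applying $*$. ∎

## 5. Tangles: proof of (B)

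Work in $n\mathbf{Foam}$. The term $W_j$ of $T_{a,n}$ or $T_{n,a}$ has an edge labeled $a+n-j$, so only $W_a$ survives. Hence a crossing between labels $a$ and $n$ equals $t^{\pm a}$ times one of the rungs
$$\sigma_{a,n}=[a\to n],\qquad \sigma_{n,a}=[n\to a].$$
By Proposition 7, these rungs are mutually inverse and slide past vertices and crossings. No shifts appear, because the exponent $a$ is additive at vertices. Also $\sigma_{n,n}=1$.

Consider the monoidal category of homotopy classes generated by vertices, crossings and shifts. The rungs $\sigma$ canonically identify objects that differ only in the positions of their $n$'s. They also move an $n$-labeled through-strand to any position. We therefore obtain a monoidal category $\mathcal C$ by identifying $C$ with $C\boxtimes1_n$ and deleting the $n$'s from objects. Equality in $\mathcal C$ means homotopy equivalence after moving the $n$'s to the end and adding enough $n$-labeled strands.

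The definition of $[\![\tau]\!]$ in [QR, §4.2] is the following assignment in $\mathcal C$:

- A strand of color $a$ has label $a$ if it runs in the direction of the webs, and $n-a$ otherwise.
- Cups and caps are the splits and merges between $(n)$ and $(a,n-a)$ or $(n-a,a)$.
- Crossings of two forward strands are $T$ or $T^*$. Other crossings are obtained from these using cups and caps.

Adjoin a formal central root $t^{1/n}$ of the shift to $\mathcal C$. This does not identify distinct classes. Define $\langle\tau\rangle$ using the same cups and caps, but assign $t^{-ab/n}T_{a,b}$ or its inverse to *every* crossing with labels $a,b$, whatever its orientation. With this normalization, crossing an $n$-labeled strand is the identity of $\mathcal C$. The vertex slides remain valid because $ab$ is bilinear.

Isotopy of framed tangles is generated by the following moves, with all orientations [FY].

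- *Exchanging distant pieces.* This holds because $\mathcal C$ is monoidal.
- *Straightening a zigzag.* A zigzag is literally a rung $\sigma$, which is the identity in $\mathcal C$.
- *The second and third Reidemeister moves between braids.* These are Proposition 7(1) and (2).
- *Passing a strand over or under a cup or cap.* This is Proposition 7(3).
- *Cancelling opposite curls.* By the previous moves, any curl can be turned into a twisted cup. By Proposition 7(4), untwisting it contributes $(qt^{1/n})^{\pm a(n-a)}$. The sign is determined by the sign of the curl, so opposite curls cancel.

Thus $\langle\tau\rangle$ is an invariant. On a diagram with only forward crossings, it differs from $[\![\tau]\!]$ by $t^{w/n}$, where $w=\sum\pm ab$ is the color-weighted writhe. Since $w$ is a framed invariant, (B) follows. ∎

## 6. Matrix factorizations: proofs of (A) and (C)

Work over $\mathbb Q$. Let $K_I$ be the Koszul matrix factorization of $\sum x_k^{n+1}-\sum (x'_k)^{n+1}$ over $R_I\otimes R_I$, formed from the differences of the elementary symmetric polynomials of the blocks. Morphisms are taken up to homotopy, and we ignore parity shifts.

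We use three facts from the construction of Khovanov–Rozansky homology [KR, Wu]. They are unaffected by extending scalars to $\mathbb C$.

- **(K1)** $K_I$ is a unit for composition: the augmentation $K_I\otimes_{R_I}E\to E$ is a homotopy equivalence. The factorization of a vertex is $K_{(a+b)}$ with scalars extended on one side. Factorizations of webs are tensor products of these.
- **(K2)** Naturally in $E$ and up to a shift, $\mathrm{Hom}(K_I,E)$ is the homology of the closure $E|_{x'=x}$. The ring $\mathrm{End}(K_I)$ is the Jacobian ring
$$\bar R_I=R_I/\big(h_r(A):A\text{ a block},\ r>n-|A|\big),$$
where $h_r$ is the complete symmetric polynomial.
- **(K3)** [Wu, §12] The terms of a colored crossing complex are the factorizations of the webs $W_j$. Between nonzero terms $W_j,W_k$, the lowest degree of a morphism is $(j-k)^2$, and the morphisms of that degree form a line. The differentials are nonzero morphisms of degree $1$.

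### The comparison functor

For a web $W$ with source $I$, put
$$\Psi(W)=\mathfrak B(W)\otimes_{R_I}K_I .$$
This is a matrix factorization, because $\mathfrak B(W)$ is finite free on each side and symmetric polynomials act equally on both sides. By (K1), $\Psi$ is a 2-functor compatible with $\boxtimes$, and it assigns to each web its usual factorization. By (K2), it kills labels above $n$ and kills $n$ dots on a 1-labeled facet. It therefore descends to $n\mathbf{Foam}^\bullet$.

For a block $A$ with first variable $x$, we have $h_r(A)=\partial(x^{r+|A|-1})$. In $n\mathbf{Foam}^\bullet$ this vanishes for $r>n-|A|$, already over $\mathbb Z$. Theorem 4(1) now gives maps
$$\bar R_I\twoheadrightarrow\mathrm{End}(1_I)\xrightarrow{\ \Psi\ }\bar R_I$$
whose composite is the identity. Both are therefore isomorphisms.

For the object $(n,\dots,n)$, this shows that the integral endomorphism ring is spanned by the identity and is rationally nonzero. So it equals $\mathbb Z$, which proves **(A)**.

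Theorem 4(2) shows that $\Psi$ is fully faithful on $n\mathbf{Foam}^\bullet\otimes\mathbb Q$. It shows the same for $-\boxtimes1_n$.

### Crossings agree

By (K3), it suffices to show that no differential between two nonzero terms of $T_{a,b}$ vanishes. If one did, $T_{a,b}$ would split into two nonzero complexes. Neither would be contractible, since there are no maps of degree $-1$ between the terms. But $T_{a,b}$ is invertible, so its degree-zero endomorphism ring in the homotopy category is that of $1_{(a,b)}$, namely $\mathbb Q$. This is a contradiction, and the same argument applies to $T_{a,b}^*$.

The operation $\vee$ exchanges the two crossing complexes and converts the conventions of [QR] to those of [Wu]. Hence, for a colored braid $\beta$, the complex $\Psi([\![\beta]\!]^\vee)$ is its Khovanov–Rozansky complex up to shifts.

### Closures agree

Bending the last strand gives functors
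$$G(W)=(W\boxtimes1_{n-a})(1\boxtimes S_{a,n-a}),\qquad
G'(W')=(1\boxtimes S_{n-a,a}^*)(W'\boxtimes1_a).$$
Both $G'G$ and $GG'$ are $-\boxtimes1_n$ composed with an invertible rung $\sigma$, so both are fully faithful. Thus $G$ and $G'$ are faithful. Fullness of $G'G$ then implies fullness of $G$.

Bend all strands in turn, moving the $n$'s aside with $\sigma$. This shows that $W\mapsto(W\boxtimes1)\,\mathrm{Cup}$ is fully faithful, where $\mathrm{Cup}$ is the web of nested cups.

The foam closure of $W:I\to I$ is $\widehat W=\mathrm{Cup}^*(W\boxtimes1)\,\mathrm{Cup}$. Up to shifts independent of $W$, we obtain
$$\mathrm{Hom}(1_{(n,\dots,n)},\widehat W)\cong\mathrm{Hom}\big(\mathrm{Cup},(W\boxtimes1)\mathrm{Cup}\big)\cong\mathrm{Hom}(1_I,W)\cong\mathrm{Hom}(K_I,\Psi W).$$
These isomorphisms are natural in $W$. By (K2), the last space is the Khovanov–Rozansky space of the closed web.

Finally, present $L$ as the closure of a braid $\beta$. This is permitted by (B), and by §5 a change of framing only causes shifts. Applying the isomorphisms termwise to $[\![\beta]\!]^\vee$ proves **(C)**. ∎
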